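\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Convergence of a stochastic gradient method\\ to the global optimum among all shapes\\ for Bernoulli's free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Bernoulli's free boundary problem with a random inclusion in any dimension, and minimize the expected energy among all open sets between two given ones. Nothing is assumed about smoothness, convexity or topology, and the problem may have several minimizers of different topology. We construct an explicit stochastic gradient method that solves only linear equations on a fixed domain, and we prove in function space that it reaches the global minimum. After $n$ samples, the expected error in the objective is $O(n^{-1/2}\ln n)$. For almost every value of the Bernoulli constant it is $O(n^{-1}\ln^2 n)$, and the shapes converge in measure at the rate $n^{-1/2}\ln n$. No method achieves better rates in the number of samples, apart from the logarithms. The proof combines the submodularity of the energy with a limiter that keeps the gradients bounded and thereby removes the two-norm discrepancy. The upper bounds also hold for the Dirichlet energy under random nonnegative loads.
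\end{abstract}

\section{Introduction}

When the data of a shape optimization problem are uncertain, one usually minimizes the mean of the objective, see e.g.\ \cite{CHPRS,DDH}. The stochastic gradient method \cite{RM,NJLS} suits this task because it needs only one sample per step. One would like to know whether such a method can find the optimal shape, and how fast. The difficulty is that shape functionals are not convex and may have local minimizers of different topology. In this article, we answer both questions for \emph{Bernoulli's free boundary problem} \cite{AC,FR} with a \emph{random inclusion}.

Our starting point is the work of Dambrine, Geiersbach and Harbrecht \cite{DGH}. They study the planar problem in a class of convex domains with an a priori bound on their smoothness, and analyze the almost sure convergence of a projected stochastic gradient method in this class. They observe the rate $n^{-1}$ numerically, and explain that the two-norm discrepancy keeps them from proving a rate in function space. Without convexity, the known guarantees for descent methods are local. The derivative tends to zero for the stochastic method of \cite{GLW} and for the steepest descent method of \cite{DHH}. The thresholding scheme of \cite{CMP}, for related control problems, converges to a local minimizer under a large volume constraint. Global minimizers of the deterministic Bernoulli problem are characterized in \cite{BF} by a convex problem in one more dimension, see also \cite{PCBC}. That construction lifts the graph of a single scalar state, whereas here each realization has its own state and all states share one domain.

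We allow an arbitrary random compact inclusion $K$ and minimize
\[
J(A)=\E[\capa(K,A)]+\lambda^2|A|
\]
among all open sets $A$ between a safety region and a hold-all domain. Our main result, Theorem~\ref{thm:main}, states that $n$ steps of an explicit iteration yield an admissible set $\widehat A_n$ with
\begin{equation}\label{eq:intro}
\E[J(\widehat A_n)]-\inf J\le
\begin{cases}
C\,n^{-1/2}\ln n&\text{for every }\lambda>0,\\
C\,n^{-1}\ln^2 n&\text{for almost every }\lambda>0.
\end{cases}
\end{equation}
In the second case, $\widehat A_n$ converges in measure to the global minimizer at the rate $n^{-1/2}\ln n$. Each step uses one sample and solves $O(\sqrt n\ln n)$ independent linear problems on the hold-all domain. To our knowledge, this is the first rate of convergence in function space to a global minimizer of unknown topology for a free boundary problem of this kind, even for deterministic data.

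The structure behind \eqref{eq:intro} is classical. Capacity is submodular \cite{Choquet}, and submodular set functions have a convex extension whose subgradients are given by the greedy algorithm \cite{Edmonds,Lovasz}. Chambolle, Morini and Ponsiglione \cite{CMoP} use the submodularity of capacity to construct shape flows. Atamt\"urk and G\'omez \cite{AG} use the discrete analogue, for M-matrices, to obtain polynomial algorithms. Subgradient methods for the convex extension are also well studied \cite{HK,ALS}. Their complexity bounds grow with the size of the ground set, which for us is a continuum. The reason is that greedy subgradients are controlled only in $L^1$, while the analysis needs $L^2$. This is the form that the two-norm discrepancy takes here, and overcoming it is the main step of our proof.

The problem is formulated in Section~\ref{sec:problem}. Section~\ref{sec:examples} treats two examples with concentric spheres. They show that the topology of the minimizer can be ambiguous and that both exponents in \eqref{eq:intro} are optimal. In Section~\ref{sec:objective}, we prove that the objective grows quadratically for almost every $\lambda$, and we construct a gradient that satisfies a subgradient inequality against every admissible shape. Section~\ref{sec:method} contains the method and its convergence proof. Random loads are treated in Section~\ref{sec:loads}.

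Throughout, $B_r\subset\R^d$ is the open ball of radius $r$ about the origin, $|A|$ is the Lebesgue measure of $A$, and $A\triangle B$ is the symmetric difference. Sobolev functions are identified with their quasi-continuous representatives, and ``q.e.''\ means up to a set of zero capacity. For open $A$, the space $H^1_0(A)$ consists of the functions in $H^1(\R^d)$ that vanish q.e.\ outside $A$, see \cite[Section 3.3]{HP}.

\section{Problem setting}\label{sec:problem}

Let $d\ge2$, let $D_0\subset D\subset\R^d$ be bounded open sets, and let $K_+\subset D_0$ be compact. The inclusion is a random compact set $K\subset K_+$ on a complete probability space. The admissible shapes and the design region are
\[
\cA=\{A\text{ open}: D_0\subset A\subset D\},\qquad Q=D\setminus D_0.
\]
The set $D_0$ keeps the free boundary away from the inclusion. The need for such a constraint is explained in \cite[Section 3]{DGH}.

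By a \emph{potential} we mean a bounded measurable function $V\ge0$ that vanishes outside $Q$. We set
\[
\cE(K,A,V)=\min\Big\{\int|\nabla v|^2+Vv^2\D x:\ v\in H^1(\R^d),\ v=1\text{ q.e.\ on }K,\ v=0\text{ q.e.\ outside }A\Big\}
\]
and denote the minimizer by $u(K,A,V)$. For open $A$, it solves the linear problem
\begin{equation}\label{eq:state}
-\Delta u+Vu=0\ \text{ in }A\setminus K,\qquad u=1\ \text{ on }K,\qquad u=0\ \text{ on }\partial A.
\end{equation}
The relative capacity is $\capa(K,A)=\cE(K,A,0)$. For $A\supset D_0$, we have
\[
0\le\cE(K,A,V)\le C_+:=\capa(K_+,D_0).
\]
The states depend continuously on $V$ and measurably on $K$, as one sees by approximating $K$ from outside by finite unions of dyadic cubes.

Given $\lambda>0$, our problem is
\begin{equation}\label{eq:problem}
\underset{A\in\cA}{\text{minimize}}\quad J(A)=\E[\capa(K,A)]+\lambda^2|A|.
\end{equation}
Up to an additive constant, $J$ is the objective of \cite{DGH}. On a smooth free boundary, the optimality condition is $\E[|\nabla u|^2]=\lambda^2$. We write
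\[
J^*=\inf_{\cA}J,\qquad e(A)=J(A)-J^*.
\]

The method needs one constant related to the law of $K$. The function $\E[u(K,D_0,0)]$ is nonnegative and superharmonic in $D_0$. On each component of $D_0$, it therefore either vanishes or is locally bounded below by positive constants. In the first case, $K$ has almost surely zero capacity in this component, and we may remove the component from $K$ and $K_+$ without changing $J$. Hence it is no restriction to assume that
\begin{equation}\label{eq:c0}
\E[u(K,D_0,0)]\ge c_0\quad\text{q.e.\ on }K_+
\end{equation}
for some $c_0\in(0,1]$. If $K$ contains a fixed ball in each component, then these balls provide a value of $c_0$. For deterministic $K=K_+$, one takes $c_0=1$.

\section{Analytical examples with concentric spheres}\label{sec:examples}

For $0<r<s$, the capacity of a spherical condenser is
\[
\psi(r,s)=\capa(\overline B_r,B_s)=\Big(\int_r^s\frac{\D t}{|\mathbb S^{d-1}|\,t^{d-1}}\Big)^{-1},
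\]
and we put $\psi(0,s)=0$. Symmetrization \cite{PS} gives $\capa(S,U)\ge\psi(r,s)$ whenever $|S|=|B_r|$ and $|U|=|B_s|$. In both examples, $K$ takes two values, the first with probability $\theta$. The subscripts $\pm$ refer to $\theta=\frac12\pm\varepsilon$ with small $\varepsilon>0$. In this section, $c>0$ denotes constants independent of $\varepsilon$.

\paragraph{Two competing topologies.}
Let $D=B_5$ and $D_0=B_5\setminus\overline B_{1/2}$, and let $K$ be $\overline B_3\setminus B_1$ or $\overline B_3\setminus B_2$. The admissible sets are $A=D\setminus S$ with compact $S\subset\overline B_{1/2}$, and
\[
J_\theta(A)-J_\theta(D)=\theta\capa(S,B_1)+(1-\theta)\capa(S,B_2)-\lambda^2|S|.
\]
Choose $\lambda$ such that $J_{1/2}(D_0)=J_{1/2}(D)$. For $s\ge1$, differentiation shows that $r^d\int_r^st^{1-d}\D t$ increases in $r\in(0,\frac12]$. Thus $\psi(r,s)/|B_r|$ decreases, and symmetrization yields $J_{1/2}(A)\ge J_{1/2}(D)$ for all $A\in\cA$. So the ball $D$ and the shell $D_0$ are both global minimizers for $\theta=\frac12$.

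Moreover, $J_-(D_0)=J_-(D)-c\varepsilon$ with $c=\psi(\frac12,1)-\psi(\frac12,2)>0$. Since $J_++J_-=2J_{1/2}$, every $A\in\cA$ satisfies
\begin{equation}\label{eq:ex1}
e_+(A)+e_-(A)\ge2J_{1/2}(A)-J_+(D)-J_-(D_0)\ge c\varepsilon.
\end{equation}

\paragraph{A random ball.}
Let $D=B_5$ and $D_0=B_3$, and let $K$ be $\overline B_1$ or $\overline B_2$. If $|A|=|B_r|$, then
\[
J_\theta(A)\ge g_\theta(r):=\theta\psi(1,r)+(1-\theta)\psi(2,r)+\lambda^2|B_r|,
\]
with equality for $A=B_r$. Each $\psi(s,\cdot)$ is the reciprocal of a positive concave function, so that $g_\theta''\ge c$ on $[3,5]$. Choose $\lambda$ such that $g_{1/2}'(4)=0$. We have $\partial_\theta g'_\theta(4)\neq0$, because $\partial_r\psi(s,r)=-\psi(s,r)^2/(|\mathbb S^{d-1}|r^{d-1})$. By the implicit function theorem, the minimizers $r_\pm$ of $g_\pm$ satisfy $|r_+-r_-|\ge c\varepsilon$. Hence every $A\in\cA$ satisfies
\begin{equation}\label{eq:ex2}
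e_+(A)+e_-(A)\ge c\varepsilon^2,\qquad|A\triangle B_{r_+}|^2+|A\triangle B_{r_-}|^2\ge c\varepsilon^2.
\end{equation}

\begin{proposition}\label{prop:lower}
There is $c>0$ such that the following holds for every $n$ and every, possibly randomized, rule that computes a set $\widehat A\in\cA$ from $n$ independent samples of $K$. In the first example, there is a $\theta$ with $\E[e(\widehat A)]\ge cn^{-1/2}$. In the second example, there is a $\theta$ with $\E[e(\widehat A)]\ge cn^{-1}$, and there is a $\theta$ for which the optimal ball $A^*$ satisfies $\E[|\widehat A\triangle A^*|^2]\ge cn^{-1}$.
\end{proposition}

\begin{proof}
We use Le Cam's two-point argument \cite[Chapter 2]{Tsybakov}. Let $\varepsilon=\varepsilon_0n^{-1/2}$ with a small fixed $\varepsilon_0\le\frac18$. The relative entropy of the two laws of the $n$ samples is at most $32n\varepsilon^2\le\frac12$. By Pinsker's inequality, their minimum has mass at least $\frac12$. For nonnegative losses $L_\pm$, it follows that
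\[
\E_+[L_+(\widehat A)]+\E_-[L_-(\widehat A)]\ge\tfrac12\inf_{\cA}(L_++L_-).
\]
Now apply \eqref{eq:ex1} and \eqref{eq:ex2}.
\end{proof}

\section{Properties of the objective}\label{sec:objective}

\subsection{Comparison and submodularity}

\begin{lemma}\label{lem:comparison}
Let $K\subset K'\subset K_+$ be compact, let $A\subset A'$ belong to $\cA$, and let $V\ge V'$ be potentials. Then
\begin{gather}
0\le u(K,A,V)\le u(K',A',V')\le1,\label{eq:monotone}\\
\cE(K,A,V)-\cE(K,A,V')=\int_Q(V-V')\,u(K,A,V)\,u(K,A,V')\D x.\label{eq:identity}
\end{gather}
For the random inclusion $K$, we have moreover
\begin{equation}\label{eq:harnack}
\E[u(K,D,V)]\ge c_0\,u(K_+,D,V).
\end{equation}
\end{lemma}

\begin{proof}
Truncation shows that all states take values in $[0,1]$. Denote the two states in \eqref{eq:monotone} by $u$ and $u'$. Then $z=(u-u')_+\in H_0^1(A\setminus K')$ is a test function for both equations. This gives $\int|\nabla z|^2+(Vu-V'u')z\D x=0$, hence $z=0$.

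For \eqref{eq:identity}, let $u$ and $u'$ be the two states appearing there. Their difference is a test function for both equations. The two energies therefore equal $\int\nabla u\cdot\nabla u'+Vuu'\D x$ and $\int\nabla u\cdot\nabla u'+V'uu'\D x$, respectively.

Finally, $\bar u=\E[u(K,D,V)]$ solves $-\Delta\bar u+V\bar u=0$ in $D\setminus K_+$. Since $u(K,D,V)\ge u(K,D_0,V)=u(K,D_0,0)$, we get $\bar u\ge c_0$ q.e.\ on $K_+$ from \eqref{eq:c0}. Testing with $(c_0u(K_+,D,V)-\bar u)_+$ proves \eqref{eq:harnack}.
\end{proof}

Let $K\subset K'$ be compact, and let $A\supset K$ and $B\supset K'$ be bounded and open. Taking the minimum and the maximum of the two states gives the classical inequality
\begin{equation}\label{eq:lattice}
\capa(K,A\cap B)+\capa(K',A\cup B)\le\capa(K,A)+\capa(K',B).
\end{equation}
In particular, the objective is submodular:
\begin{equation}\label{eq:submodular}
e(A\cap B)+e(A\cup B)\le e(A)+e(B)\qquad\text{for all }A,B\in\cA.
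\end{equation}

\begin{remark}
Property \eqref{eq:submodular} takes the place of the convexity with respect to the support function in \cite[Proposition 5]{DGH}. We do not use that statement, and it cannot hold for all $\lambda$. Indeed, let $K$ be a disk and let $A_1\ne A_2$ be congruent ellipses concentric with it. Then $J(A_1)=J(A_2)$. The set $\frac12(A_1+A_2)$ has a strictly larger area by the Brunn--Minkowski inequality, and hence a strictly larger value of $J$ if $\lambda$ is large.
\end{remark}

\subsection{Quadratic growth}

Let $\Gamma$ be the smallest nonnegative constant such that
\begin{equation}\label{eq:growth}
|A\triangle B|^2\le\Gamma\,\big(e(A)+e(B)\big)\qquad\text{for all }A,B\in\cA,
\end{equation}
and put $\Gamma=\infty$ if there is none. The first example of Section~\ref{sec:examples} shows that $\Gamma=\infty$ can occur. This is, however, exceptional.

\begin{proposition}\label{prop:growth}
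\leavevmode
\begin{enumerate}
\item[(i)] There is a countable intersection $A^*$ of sets in $\cA$ with $J(A^*)=J^*$. If $\Gamma<\infty$, then $|A\triangle A^*|^2\le\Gamma e(A)$ for all $A\in\cA$.
\item[(ii)] For every $t>0$, the set of values $\lambda^2$ for which $\Gamma>t$ has measure at most $24|Q|/t$. In particular, $\Gamma<\infty$ for almost every $\lambda$.
\item[(iii)] If $D_0$, $D$ and almost every realization of $K$ are starlike with respect to the origin, then $\Gamma<\infty$ for every $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $A_i\in\cA$ with $e(A_i)\le2^{-i}$, and put $U_i=\bigcup_{l\ge i}A_l$ and $A^*=\bigcap_iU_i$. By \eqref{eq:submodular} and the monotonicity of the capacity, $e(U_i)\le2^{1-i}$. Any weak limit point of the states $u(K,U_i,0)$ is a competitor for $A^*$. Hence $\capa(K,U_i)$ increases to $\capa(K,A^*)$, and $J(A^*)=J^*$. For the second claim, take $B=U_i$ in \eqref{eq:growth} and let $i\to\infty$.

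(ii) The function $\Phi(\ell)=\inf_{A\in\cA}\{\E[\capa(K,A)]+\ell|A|\}$ is concave on $\R$, with slopes between $|D_0|$ and $|D|$. Thus $\mu=-\Phi''$ is a nonnegative measure of mass at most $|Q|$. Let
\[
\beta(\ell)=\sup_{s>0}\frac{\mu([\ell-s,\ell+s])}{2s}.
\]
The Hardy--Littlewood inequality gives $|\{\beta>t\}|\le3|Q|/t$. Let $\ell=\lambda^2$ and suppose that $\beta=\beta(\ell)$ is finite. Then $\Phi$ is differentiable at $\ell$, and for all $s\in\R$ and $A\in\cA$,
\[
e(A)+s|A|\ge\Phi(\ell+s)-\Phi(\ell)\ge s\Phi'(\ell)-\beta s^2.
\]
Optimizing in $s$ yields $(|A|-\Phi'(\ell))^2\le4\beta e(A)$. We apply this to $A\cup B$ and $A\cap B$, whose volumes differ by $|A\triangle B|$. With \eqref{eq:submodular}, we obtain $\Gamma\le8\beta$.

(iii) We use a dilation, as in the classical uniqueness argument for starlike data \cite{Tepper}. For $t>1$ and $A,B\in\cA$, the sets $B\cap tA$ and $A\cup t^{-1}B$ belong to $\cA$. Apply \eqref{eq:lattice} to the pairs $(K,B)$ and $(tK,tA)$. Since the capacity is homogeneous of degree $d-2$, adding the volumes gives
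\[
0\le e(B\cap tA)+t^{d-2}e(A\cup t^{-1}B)\le e(B)+t^{d-2}e(A)-\lambda^2(1-t^{-2})\,|B\setminus tA|.
\]
As $|B|\le t^d|A|+|B\setminus tA|$, we conclude that
\[
|B|-|A|\le(t^d-1)|D|+\frac{t^{d-2}\,(e(A)+e(B))}{\lambda^2(1-t^{-2})}.
\]
Replace $(A,B)$ by $(A\cap B,A\cup B)$, use \eqref{eq:submodular}, and let $t$ decrease to $1+(e(A)+e(B))^{1/2}$. Since $e$ is bounded on $\cA$, this proves \eqref{eq:growth}.
\end{proof}

\subsection{A regularized gradient}

From now on, the number $n\ge8$ of steps is fixed, and
\[
b=\lceil4\log_2n\rceil,\qquad R=2\lceil\sqrt n\ln n\rceil,\qquad\sigma(t)=\lambda^2\min\{2^t/n,\,n^3\}.
\]
Thus $\sigma(t)\le\lambda^2/n$ for $t\le0$, and $\sigma(t)=\lambda^2n^3$ for $t\ge b$. The letter $C$ denotes constants that depend only on $\lambda$, $|Q|$, $C_+$ and $c_0$.

The design variable is a level set function $q$ in the space $C_b(Q)$ of bounded continuous functions on $Q$. For an integer $j$, define
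\[
V_j=\sigma(q-j)\ \text{ on }Q,\qquad W_j=V_j-V_{j+1}\ge0,\qquad u_j=u(K,D,V_j),\qquad u_j^+=u(K_+,D,V_j).
\]
The potential $V_j$ is small on $\{q\le j\}$ and large on $\{q\ge j+b\}$. It thus imposes a Dirichlet condition by penalization. By interior regularity, the states are continuous on $D\setminus K_+\supset Q$, and by \eqref{eq:monotone} they satisfy $u_j\le u_{j+1}$ and $u_j\le u_j^+$. Our gradient is $\lambda^2-w_K(q)$, where
\begin{equation}\label{eq:w}
w_K(q)=V_R+\sum_{j=0}^{R-1}W_j\,u_ju_{j+1}\in C_b(Q).
\end{equation}
By \eqref{eq:identity}, the $j$-th term is the density of the energy released in passing from level $j$ to level $j+1$. So $w_K(q)$ is a smoothed greedy vector, and it plays the role of $|\nabla u|^2$ in the shape derivative. We abbreviate $w_+=w_{K_+}$ and $\bar w(q)=\E[w_K(q)]$.

\begin{lemma}\label{lem:w}
Let $q\le q'$ belong to $C_b(Q)$. Then
\begin{gather}
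V_R\le w_K(q)\le w_+(q)\le\sigma(q),\qquad\bar w(q)\ge\tfrac12c_0^2\,w_+(q),\label{eq:wbounds}\\
w_+(q+1)\ge w_+(q),\qquad2^{-q}w_+(q)\ge2^{-q'}w_+(q').\label{eq:worder}
\end{gather}
\end{lemma}

\begin{proof}
The first chain in \eqref{eq:wbounds} follows from $0\le u_j\le u_j^+\le1$ by telescoping. Next, observe that the two functions
\begin{equation}\label{eq:sigma}
2^{-t}\sigma(t)\quad\text{and}\quad2^{-t}\big(\sigma(t)-\sigma(t-1)\big)=\frac{\lambda^2}{n}\min\Big\{\frac12,\Big(n^42^{-t}-\frac12\Big)_+\Big\}
\end{equation}
are nonincreasing. In particular, $W_{R-1}\le V_R$ and $W_j\le2W_{j+1}$. Hence
\[
w_+(q)\le V_R+W_{R-1}+\sum_{j=0}^{R-2}W_j(u^+_{j+1})^2\le2\Big(V_R+\sum_{j=0}^{R-1}W_j(u_j^+)^2\Big).
\]
On the other hand, $\E[u_ju_{j+1}]\ge\E[u_j]^2\ge c_0^2(u_j^+)^2$ by \eqref{eq:harnack}. This completes the proof of \eqref{eq:wbounds}.

Replacing $q$ by $q+1$ lowers all indices by one, so that
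\[
w_+(q+1)-w_+(q)=W_{-1}u^+_{-1}u^+_0+W_{R-1}\big(1-u^+_{R-1}u^+_R\big)\ge0.
\]
Finally, if $q$ increases, then $2^{-q}V_R$ and all $2^{-q}W_j$ decrease by \eqref{eq:sigma}, and all $u_j^+$ decrease by \eqref{eq:monotone}.
\end{proof}

\subsection{A global subgradient inequality}

We extract shapes from $q$ by setting
\begin{equation}\label{eq:Aj}
A_j(q)=D\setminus\{x\in Q:\ q(x)\ge j+b\ \text{ and }\ u_j^+(x)\le1/n\}.
\end{equation}
The removed set is closed in $D$, hence $A_j(q)\in\cA$. In the analysis, the levels are weighted by means of the logistic function
\[
h(t)=\frac1{1+e^{-(t-R/2)/\sqrt n}},\qquad\pi_j=h(j)-h(j-1)\quad(1\le j\le R).
\]
We have $h(0)=1-h(R)\le1/n$, and therefore $1-2/n\le\sum_j\pi_j\le1$. From $h'=h(1-h)/\sqrt n$ and $|(\ln h')'|\le1/\sqrt n$, we also obtain
\begin{equation}\label{eq:h}
h'(t+s)\le\frac{e^{|s|/\sqrt n}}{\sqrt n}\min\{h(t),1-h(t)\}.
\end{equation}
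Given a competitor $A\in\cA$, we put
\[
\eta(q)=h(q)-\one_{Q\setminus A}=\one_A-(1-h(q))\ \text{ on }Q,\qquad\delta(q)=\|\eta(q)\|_{L^1(Q)}.
\]
The next proposition says that $\lambda^2-\bar w(q)$ acts as an approximate subgradient of the convex extension of $J$ at the density $1-h(q)$. It is important that the leading error is proportional to the distance $\delta(q)$.

\begin{proposition}\label{prop:subgradient}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, all $A\in\cA$ and all $q\in C_b(Q)$ with $0\le q\le R$,
\begin{gather}
\int_Q(\bar w(q)-\lambda^2)\,\eta(q)\D x\ge\sum_{j=1}^R\pi_j\big(J(A_j(q))-J(A)\big)-\frac{Cb}{\sqrt n}\,\delta(q)-\frac Cn,\label{eq:subgradient}\\
\delta(q)\le2\sum_{j=1}^R\pi_j\,|A_j(q)\triangle A|+\frac Cn.\label{eq:distance}
\end{gather}
\end{proposition}

\begin{proof}
We write $A_j=A_j(q)$ and
\[
F(A)=\E[\capa(K,A)-\capa(K,D)],\qquad F_j=\E[\cE(K,D,V_j)-\capa(K,D)].
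\]
These numbers lie in $[0,C_+]$. As $q\le R$, we have $V_R\le\lambda^2/n$. By \eqref{eq:identity}, adding the potential $V_R$ raises any energy by at most $\lambda^2|Q|/n$. In particular, $F_R\le C/n$.

\emph{Step 1: the competitor.} Fix $K$, and let $v_j=u(K,A,V_j)$ and $g_j=\cE(K,A,V_j)-\cE(K,D,V_j)\ge0$. We have $0\le v_j\le u_j$, and $v_j=0$ a.e.\ outside $A$. With \eqref{eq:identity}, this gives
\[
\int_{Q\setminus A}W_ju_ju_{j+1}\D x\le\int_QW_j\big(u_ju_{j+1}-v_jv_{j+1}\big)\D x=g_{j+1}-g_j.
\]
The sum over $0\le j<R$ is at most $g_R\le\capa(K,A)-\capa(K,D)+C/n$. We add the term $V_R$ and take the expectation to get
\begin{equation}\label{eq:step1}
\int_{Q\setminus A}\bar w(q)\D x\le F(A)+\frac Cn.
\end{equation}

\emph{Step 2: the levels of $q$.} By \eqref{eq:identity}, the integral of $\E[W_ju_ju_{j+1}]$ over $Q$ is $F_j-F_{j+1}$. We also have $h(q)\ge h(j)-\one_{\{q<j\}}$, and $\sum_{j=0}^{R-1}W_j\one_{\{q<j\}}\le\sigma(0)=\lambda^2/n$ by telescoping. Summation by parts therefore yields
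\begin{equation}\label{eq:step2}
\begin{aligned}
\int_Q\bar w(q)h(q)\D x&\ge\sum_{j=0}^{R-1}h(j)(F_j-F_{j+1})-\frac Cn\\
&=h(0)F_0+\sum_{j=1}^R\pi_jF_j-h(R)F_R-\frac Cn\ge\sum_{j=1}^R\pi_jF_j-\frac Cn.
\end{aligned}
\end{equation}

\emph{Step 3: the energies of the sets $A_j$.} Since $u_j\le u_j^+$, the function $(u_j-1/n)_+/(1-1/n)$ vanishes q.e.\ outside $A_j$. It equals one q.e.\ on $K$. Hence $\capa(K,A_j)\le(1-1/n)^{-2}\cE(K,D,V_j)$, and
\begin{equation}\label{eq:step3}
F(A_j)\le F_j+\frac Cn.
\end{equation}

\emph{Step 4: the volumes of the sets $A_j$.} The set $A_j\cap Q$ contains $\{q<j+b\}$. On the rest of it, we have $V_j(u_j^+)^2\ge\lambda^2n$. Since $\int V_j(u^+_j)^2\D x\le C_+$, this rest has measure at most $C/n$.

Let $j_0=j_0(x)$ be the smallest $j\in\{1,\dots,R\}$ with $q(x)<j+b$. Then $q-b-1<j_0-1\le q$, so that
\[
1-h(q)-\frac1n\le\sum_{j=1}^R\pi_j\one_{\{q<j+b\}}=h(R)-h(j_0-1)\le1-h(q-b-1).
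\]
By \eqref{eq:h}, we have $h(q)-h(q-b-1)\le C_0bn^{-1/2}|\eta(q)|$ with an absolute constant $C_0$. Altogether,
\begin{equation}\label{eq:step4}
\Big\|\sum_{j=1}^R\pi_j\one_{A_j}-(1-h(q))\Big\|_{L^1(Q)}\le\frac{C_0b}{\sqrt n}\,\delta(q)+\frac Cn.
\end{equation}

The left-hand side of \eqref{eq:subgradient} equals
\[
\int_Q\bar w(q)h(q)\D x-\int_{Q\setminus A}\bar w(q)\D x+\lambda^2\int_Q(1-h(q))\D x-\lambda^2|A\cap Q|.
\]
Inserting \eqref{eq:step1}--\eqref{eq:step4} and using $|1-\sum_j\pi_j|\le2/n$ proves \eqref{eq:subgradient}. The triangle inequality and \eqref{eq:step4} give
\[
\delta(q)\le\sum_{j=1}^R\pi_j|A_j\triangle A|+\frac{C_0b}{\sqrt n}\,\delta(q)+\frac Cn.
\]
This is \eqref{eq:distance} once $n$ is so large that $C_0b/\sqrt n\le\frac12$.
\end{proof}

\section{The stochastic gradient method}\label{sec:method}

\subsection{The iteration and its limiter}

By \eqref{eq:step1} with $A=D_0$, the gradients are bounded in $L^1(Q)$ in the mean. Their a priori bound in $L^\infty(Q)$ is of order $n^3$, which is too large for steps of fixed size. Cutting off large values would introduce a bias that we cannot control. Instead, we evaluate the gradient at a second function $q_k$ that follows the iterate $p_k$ from below. Set
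\[
M=\frac{8\lambda^2}{c_0^2},\qquad\kappa=\frac1{2M},\qquad T(q)=q+\log_2\frac M{w_+(q)}.
\]
By \eqref{eq:wbounds}, $T$ maps $C_b(Q)$ into itself. Let $K_0,K_1,\dots$ be independent copies of $K$, and let $\Pi$ be the pointwise projection onto $[0,R]$. Starting from $p_0=q_0=0$, we compute for $k=0,\dots,n-1$
\begin{equation}\label{eq:method}
\begin{aligned}
p_{k+1}&=\Pi\big(p_k+\kappa(\lambda^2-w_{K_k}(q_k))\big),\\
q_{k+1}&=\min\{p_{k+1},\,T(q_k)\}.
\end{aligned}
\end{equation}
The first line is a projected stochastic gradient step, and we call the second line the \emph{limiter}. The output is
\begin{equation}\label{eq:output}
\widehat A_n=A_j(q_k),
\end{equation}
where $k$ is drawn uniformly from $\{\lfloor n/2\rfloor,\dots,n-1\}$ and $j$ is drawn uniformly from the integers with $|j-R/2|\le\sqrt n$. Both are drawn independently of each other and of the samples.

The map $T$ resembles a step of Sinkhorn's scaling algorithm \cite{Sinkhorn}. We control it by the familiar principle that order preservation and compatibility with translations imply nonexpansiveness in the maximum norm, compare \cite{CT}.

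\begin{lemma}\label{lem:limiter}
For every realization of the samples and every $k$, we have $0\le q_k\le p_k\le R$ and
\begin{equation}\label{eq:limiter}
w_+(q_k)\le2M\ \text{ on }Q,\qquad w_+(q_k)\ge M/2\ \text{ on }\{q_k<p_k\}.
\end{equation}
Consequently, $\kappa|\lambda^2-w_{K_k}(q_k)|\le1$ on $Q$, and $\bar w(q_k)\ge2\lambda^2$ a.e.\ on $\{q_k<p_k\}$.
\end{lemma}

\begin{proof}
Since $w_+(q)\le\sigma(q)\le2^qM$, we have $T(q)\ge0$ for all $q$. This proves the first claim. By \eqref{eq:worder}, $T$ preserves order and satisfies $T(q+1)\le T(q)+1$. Therefore
\begin{equation}\label{eq:nonexpansive}
\|q-q'\|_\infty\le1\quad\Longrightarrow\quad\|T(q)-T(q')\|_\infty\le1.
\end{equation}

We prove \eqref{eq:limiter} and $\|q_{k+1}-q_k\|_\infty\le1$ together by induction. For $k=0$, we have $w_+(q_0)\le\sigma(0)\le M$, the set $\{q_0<p_0\}$ is empty, and $0\le q_1\le p_1\le1$.

Let $k\ge1$ and assume $\|q_k-q_{k-1}\|_\infty\le1$. By \eqref{eq:nonexpansive},
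\[
T(q_k)\ge T(q_{k-1})-1\ge q_k-1,
\]
which means $w_+(q_k)\le2M$. On $\{q_k<p_k\}$ we have $q_k=T(q_{k-1})$. Hence $T(q_k)\le q_k+1$ there, which means $w_+(q_k)\ge M/2$. This proves \eqref{eq:limiter}. With \eqref{eq:wbounds}, it implies the last two claims of the lemma, and in particular $\|p_{k+1}-p_k\|_\infty\le1$. Both arguments of the minimum in \eqref{eq:method} thus change by at most one, and so $\|q_{k+1}-q_k\|_\infty\le1$.
\end{proof}

The limiter is therefore active only where the mean gradient already points toward a larger domain. We shall see that its error then has a favorable sign.

\subsection{Convergence to the global minimum}

\begin{theorem}\label{thm:main}
For every random compact set $K\subset K_+$ with \eqref{eq:c0}, every $\lambda>0$ and every $n\ge8$, the set $\widehat A_n\in\cA$ defined by \eqref{eq:method} and \eqref{eq:output} satisfies
\begin{equation}\label{eq:slow}
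\E[J(\widehat A_n)]-J^*\le C\,\frac{\ln n}{\sqrt n}.
\end{equation}
If $\Gamma<\infty$, which is the case for almost every $\lambda$, then
\begin{equation}\label{eq:fast}
\E[J(\widehat A_n)]-J^*\le C(1+\Gamma)\frac{\ln^2n}n,\qquad\E\big[|\widehat A_n\triangle A^*|^2\big]\le C(1+\Gamma)^2\,\frac{\ln^2n}n.
\end{equation}
The constant $C$ depends only on $\lambda$, $|Q|$, $C_+$ and $c_0$.
\end{theorem}

\begin{proof}
As $e\le C$ on $\cA$, we may assume $n\ge n_0$. Fix $A\in\cA$ with $e(A)\le1/n$, and let $\eta$ and $\delta$ refer to this set. Let $\mathcal F_k$ be the $\sigma$-algebra generated by $K_0,\dots,K_{k-1}$. Then $p_k$ and $q_k$ are $\mathcal F_k$-measurable.

\emph{Step 1: a Lyapunov function.} As in the analysis of mirror descent \cite{NJLS}, we use a primitive of $h$. Put
\[
\chi(t)=\sqrt n\,\ln\big(1+e^{(t-R/2)/\sqrt n}\big),\qquad\Lambda(p)=\int_{Q\cap A}\chi(p)\D x+\int_{Q\setminus A}\chi(R-p)\D x.
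\]
Since $\chi'=h$ and $h(R-t)=1-h(t)$, the derivative of the integrand of $\Lambda$ is $\eta(p)$, and its second derivative is $h'(p)$. For $t\le R/2$ we have $\chi(t)\le2\sqrt n\,h(t)$. For $R/2\le t\le R$ we have $\chi(t)\le R\le2Rh(t)$. Consequently, $\Lambda_k=\Lambda(p_k)$ satisfies
\begin{equation}\label{eq:Lambda}
0\le\Lambda_k\le2R\,\delta(p_k).
\end{equation}

By Lemma~\ref{lem:limiter}, the step $s_k=\kappa(\lambda^2-w_{K_k}(q_k))$ satisfies $|s_k|\le1$. The projection $\Pi$ therefore increases the integrand of $\Lambda$ by at most $h(0)\le1/n$. Taylor's formula and \eqref{eq:h} give
\[
\Lambda_{k+1}\le\Lambda_k+\int_Q\eta(p_k)s_k\D x+\frac C{\sqrt n}\,\delta(p_k)+\frac Cn.
\]
Since $K_k$ is independent of $\mathcal F_k$, we obtain
\begin{equation}\label{eq:taylor}
\E[\Lambda_{k+1}\mid\mathcal F_k]\le\Lambda_k-\kappa\int_Q(\bar w(q_k)-\lambda^2)\,\eta(p_k)\D x+\frac C{\sqrt n}\,\delta(p_k)+\frac Cn.
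\end{equation}

\emph{Step 2: the basic recursion.} Define
\[
\tau_k=\|h(p_k)-h(q_k)\|_{L^1(Q)},\qquad e_k=\sum_{j=1}^R\pi_j\,e(A_j(q_k)),\qquad\gamma_k=e_k+\lambda^2\tau_k,\qquad\delta_k=\delta(q_k)+\tau_k.
\]
Then $\delta(p_k)\le\delta_k\le2|Q|$. The difference $\eta(p_k)-\eta(q_k)=h(p_k)-h(q_k)$ is nonnegative and vanishes outside $\{q_k<p_k\}$. Lemma~\ref{lem:limiter} thus implies
\[
\int_Q(\bar w(q_k)-\lambda^2)\,\eta(p_k)\D x\ge\int_Q(\bar w(q_k)-\lambda^2)\,\eta(q_k)\D x+\lambda^2\tau_k.
\]
We combine this with \eqref{eq:subgradient}, \eqref{eq:taylor} and $e(A)\le1/n$, and arrive at
\begin{equation}\label{eq:recursion}
\E[\Lambda_{k+1}\mid\mathcal F_k]\le\Lambda_k-\kappa\gamma_k+\frac{Cb}{\sqrt n}\,\delta_k+\frac Cn.
\end{equation}

Let $m=\lfloor n/2\rfloor$. There are at least $\sqrt n$ integers $j$ with $|j-R/2|\le\sqrt n$, and each of them satisfies $\pi_j\ge1/(C\sqrt n)$. Since $e\ge0$, it follows that
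\begin{equation}\label{eq:average}
\E[e(\widehat A_n)]\le\frac Cn\sum_{k=m}^{n-1}\E[\gamma_k].
\end{equation}
Summing the expectation of \eqref{eq:recursion} over $m\le k<n$, and using $\Lambda_m\le2R|Q|$ and $\delta_k\le2|Q|$, we get
\[
\E[e(\widehat A_n)]\le C\Big(\frac Rn+\frac b{\sqrt n}\Big).
\]
This proves \eqref{eq:slow}.

\emph{Step 3: the fast rate.} Let $G=1+\Gamma<\infty$. By \eqref{eq:distance}, \eqref{eq:growth} and the Cauchy--Schwarz inequality, $\delta(q_k)^2\le CG(e_k+1/n)$. Moreover, $\tau_k^2\le|Q|\tau_k$. Hence
\begin{equation}\label{eq:selfbound}
\delta_k^2\le CG\,(\gamma_k+1/n).
\end{equation}
Put $x_k=\E[\Lambda_k]$. Young's inequality and \eqref{eq:selfbound} turn \eqref{eq:recursion} into
\begin{equation}\label{eq:xk}
x_{k+1}\le x_k-\frac\kappa2\,\E[\gamma_k]+\frac{CGb^2}n.
\end{equation}
From \eqref{eq:Lambda}, \eqref{eq:selfbound} and $R^2\le Cnb^2$, we also get $x_k^2\le CGnb^2(\E[\gamma_k]+1/n)$. The numbers $y_k=x_k/(Gb^2)\ge0$ therefore satisfy
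\[
y_{k+1}\le y_k-\frac{c_1y_k^2-c_2}n,
\]
where $c_1,c_2>0$ have the same dependence as $C$.

If $c_1y_k^2\le2c_2$ for some $k\le m$, then $y_m\le(2c_2/c_1)^{1/2}+c_2$. Otherwise, $0<y_{k+1}\le y_k-c_1y_k^2/(2n)$ for all $k<m$. Then $1/y_{k+1}\ge1/y_k+c_1/(2n)$, and $y_m\le2n/(c_1m)\le6/c_1$. In both cases, $x_m\le CGb^2$.

Summing \eqref{eq:xk} over $m\le k<n$ now yields $\sum_{k=m}^{n-1}\E[\gamma_k]\le CGb^2$. With \eqref{eq:average}, this is the first estimate in \eqref{eq:fast}. The second follows from Proposition~\ref{prop:growth}(i).
\end{proof}

\subsection{Discussion}

The iteration does not use $\Gamma$, so that the same method attains both rates. In the two examples of Section~\ref{sec:examples}, the constants $C_+$ and $c_0$ can be chosen independently of $\theta$. In the second example, the proof of Proposition~\ref{prop:growth}(iii) also bounds $\Gamma$ independently of $\theta$. Proposition~\ref{prop:lower} therefore shows that all three estimates of Theorem~\ref{thm:main} are minimax optimal up to the logarithmic factors. Along $n=2^i$ the bounds are summable, so that the convergence also holds almost surely along this sequence.

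One step requires the $2(R+1)$ states $u_j$ and $u_j^+$. They solve independent problems of the form \eqref{eq:state} on $D$, with potentials bounded by $\lambda^2n^3$. Up to logarithmic factors, an expected error $\varepsilon$ in the objective thus costs $\varepsilon^{-2}$ samples and $\varepsilon^{-3}$ linear solves in general. If $\Gamma<\infty$, it costs $\varepsilon^{-1}$ samples and $\varepsilon^{-3/2}$ solves. These exponents do not depend on the dimension.

The optimality concerns the number of samples. We do not know whether the number of solves can be reduced. Note also that the linear problems are assumed to be solved exactly, and that \eqref{eq:method} is a different iteration from the parametric one in \cite{DGH}.

\section{Random loads}\label{sec:loads}

The argument also covers another standard model problem. Let $f_+\in L^\infty(D)$ and let $f$ be a random function with
\[
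0\le f\le f_+\ \text{ almost surely},\qquad\E[f]\ge c_0f_+
\]
for some $c_0\in(0,1]$. The set $D_0$ may now be empty. We define
\[
\cE(f,A,V)=\min_{v\in H_0^1(A)}\int|\nabla v|^2+Vv^2-2fv\D x,\qquad J(A)=\E[\cE(f,A,0)]+\lambda^2|A|,
\]
and denote the minimizer by $u(f,A,V)$. After dividing $f$, $f_+$ and $\lambda$ by a common constant, we may assume that $u(f_+,D,0)\le1$.

\begin{theorem}\label{thm:loads}
Replace $K$ by $f$ and $K_+$ by $f_+$ in \eqref{eq:w}, \eqref{eq:Aj} and \eqref{eq:method}. Then Proposition~\ref{prop:growth}(i), (ii) and Theorem~\ref{thm:main} hold for this objective, with $C_+=\|f_+\|_{L^1(D)}$.
\end{theorem}

\begin{proof}
We check the properties of the state equation that were used. The states are continuous in $D$. The maximum principle gives \eqref{eq:monotone}, with $f\le f'\le f_+$ in place of $K\subset K'\subset K_+$. Together with linearity in $f$, it also gives \eqref{eq:harnack}. Identity \eqref{eq:identity} follows from $\cE=-\int fu\D x$ by testing each of the two equations with the other state. Taking the minimum and the maximum of two states proves \eqref{eq:submodular}.

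We have $-C_+\le\cE\le0$ and $\int V_j(u_j^+)^2\D x\le\int f_+u_j^+\D x\le C_+$. In Step 3 of the proof of Proposition~\ref{prop:subgradient}, we use the competitor $(u_j-1/n)_+$, which gives $\cE(f,A_j,0)\le\cE(f,D,V_j)+2C_+/n$. All other steps are unchanged.
\end{proof}

\section{Conclusion}

We have shown that Bernoulli's problem with a random inclusion can be solved to global optimality by a stochastic gradient method, without restrictions on the smoothness or the topology of the shapes. The rates hold in function space and are optimal in the number of samples up to logarithmic factors. Submodularity provides the global comparison of shapes, and the limiter provides the bound on the gradients that the two-norm discrepancy otherwise prevents. The analysis of a spatial discretization remains to be done. The case of random diffusion coefficients in the design region, where the comparison \eqref{eq:harnack} is not available, is open.

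\end{document}
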